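\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\sus}{\mathcal{S}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newtheorem{defi}{Definition}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}

\begin{document}
\title{Infectious Random Walks with a Finite Lifetime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study an epidemic among agents that perform random walks, at constant density $\lambda$, on an $n$-node graph of bounded degree. An infected agent walks for $\tau$ steps, infects the healthy agents it meets, and is then removed. The \emph{susceptibility} of the graph is the least lifetime $\tau$ for which all agents get infected. Benjamini and Hermon conjectured that it is always polylogarithmic in $n$. We disprove the conjecture for every density and every choice of speeds at which the healthy agents move: there are regular graphs of constant degree whose susceptibility is $\exp(\Omega(\sqrt{\log n}))$ with high probability. When healthy and infected agents have the same speed, we also prove an $\exp(O(\sqrt{\log n}))$ upper bound for all connected graphs of bounded degree. In that case the worst-case susceptibility is therefore $\exp(\Theta(\sqrt{\log n}))$.
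\end{abstract}

\section{Introduction}
Systems of random walkers are a basic model for the spread of a virus in a mobile population. If the carriers are infectious only for a limited time, the first question is whether the virus reaches everybody. We consider this question on a connected $n$-node graph $G$. Each node initially holds an independent Poisson$(\lambda)$ number of healthy agents, and one infected agent is planted at an origin. Healthy agents perform random walks with holding probability $p_A$. An infected agent performs $\tau$ steps with holding probability $p_B$, infects all healthy agents it meets, and disappears. We distinguish two scenarios.

\vspace{0.1cm}
\noindent{\bf General scenario:} $p_A\in[0,1)$ and $p_B\in(0,1)$ are arbitrary. On graphs of bounded degree, is the least lifetime for which all agents get infected (the \emph{susceptibility}) at most polylogarithmic in $n$?

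\vspace{0.1cm}
\noindent{\bf Equal-speed scenario:} $p_A=p_B\in(0,1)$, so infection does not change how an agent moves. How large can the susceptibility of a graph of bounded degree be?

\vspace{0.1cm}
Benjamini and Hermon \cite{BH} conjectured that the answer to the first question is yes. Our main result is that it is no, for \emph{all} values of $\lambda$, $p_A$ and $p_B$ above. We construct regular graphs of constant degree on which, with high probability, every lifetime up to $\exp(c\sqrt{\log n})$ leaves survivors (Theorem~\ref{th:lower}). For the second question, we show that the construction is optimal up to the constant in the exponent: lifetime $\exp(18\sqrt{\log n})$ suffices on every graph of bounded degree (Theorem~\ref{th:upper}).

The counterexample is an expander with two much smaller trees attached. The epidemic quickly exhausts the expander, but it needs time $\exp(\Omega(\sqrt{\log n}))$ to invade the trees. Meanwhile healthy agents walk out of the trees into the expander, where too few others are left to put them at risk.

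Both proofs build on the method of Pettarin, Pietracaprina, Pucci and Upfal \cite{PPPU} for rumor spreading on the grid. There, a meeting estimate shows that one \emph{explorer} entering a cell informs many agents. These supply new explorers, so the cell stays \emph{conquered}, and conquest passes from cell to cell. In our lower bound the expander is treated as a single cell, and nested subtrees take the place of the \emph{islands} that slow down the rumor in \cite{PPPU}. For the upper bound we find, in an arbitrary graph, nodes that regenerate their own explorers.

We leave open whether the upper bound extends to $p_A\ne p_B$. Our results do not concern static healthy agents ($p_A=1$), which the conjecture also covers.

\subsection{Related work}
The conjecture is stated in \cite{BH} for fixed $\lambda>0$, $p_A\in[0,1]$ and $p_B\in(0,1)$. It asserts that there are $C_{d,\lambda}$ and $\ell$ such that, along every sequence of connected graphs of maximum degree $d$ and size $n\to\infty$, the susceptibility is at most $C_{d,\lambda}\log^\ell n$ with probability tending to $1$. The prediction for $p_A<1$ is repeated in \cite{Hermon,BFHM}. Those papers prove polylogarithmic bounds for $p_A=1$, the \emph{frog model}, on trees, tori and expanders.

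For mobile healthy agents without removal, Kesten and Sidoravicius \cite{KS} proved linear spread on $\mathbb{Z}^d$ at equal speeds, and \cite{PPPU} determined the spreading time on the finite grid up to logarithmic factors. With removal, Dauvergne and Sly \cite{DS} proved that on $\mathbb{Z}^d$, $d\ge2$, the epidemic can survive at small removal rates and leaves healthy agents behind its front. They also stress that the model has no evident monotonicity. Abdullah, Cooper and Draief \cite{ACD} studied a sparse population on a random regular graph. We know of no earlier superpolylogarithmic lower bound, and no earlier general subpolynomial upper bound, on the susceptibility at constant density and degree.

The scale $\exp(\sqrt{\log n})$ is known for \emph{spreading times}. It is the time the low-density frog model needs to cover a finite tree, by an upper bound of Hermon \cite{Hermon} and a lower bound of Hoffman, Johnson and Junge \cite{HJJ}. The susceptibility of that model on the same trees is nevertheless polylogarithmic \cite{Hermon}. Our Lemma~\ref{le:tree} adapts the induction of \cite{HJJ}, in which each further batch of levels doubles a delay. The scale also occurs in long-range first-passage percolation \cite{CD}, and the two-sided doubling in Section~\ref{se:upper} follows the scheme used there. Extracting fresh Poisson agents from a system of walkers is a standard device, which we implement with soft local times \cite{PT,HHSST}.

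\subsection{Organization of the paper}
Section~\ref{se:prelim} defines the process and collects basic facts. Section~\ref{se:general} treats the General scenario and contains the counterexample. Section~\ref{se:equal} treats the Equal-speed scenario and can be read independently of Section~\ref{se:general}.

\section{Preliminaries}\label{se:prelim}
Time is discrete. An \emph{$A$-walk} stays put with probability $p_A$ and otherwise jumps to a uniform neighbor. A \emph{$B$-walk} is defined likewise with $p_B$. At time $0$ all agents at the origin $o$ are infected. An agent infected at time $s$ is \emph{infectious} at times $s,\dots,s+\tau$. Let $D_t$ be the set of nodes holding an infectious agent at time $t$. A healthy agent is infected at the first time $t$ when it lies in $D_t$.

\begin{defi}[susceptibility]
$\sus(G)$ is the least $\tau$ for which every agent is eventually infected.
\end{defi}

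Our bounds hold however the processes with different lifetimes are coupled. For a fixed $\tau$ we use the following construction. Each non-planted agent draws an infinite $A$-walk, its \emph{$A$-path}. It follows this path until it is infected and then follows a fresh $B$-walk. The $A$-paths form a Poisson process, whose intensity we call $\nu$.

We use the Mecke formula \cite[Chapter 4]{LP}. For a Poisson process $\Pi$ of intensity $\nu$, it states that
\[
\E\sum_{\gamma\in\Pi}F(\gamma,\Pi)=\int\E F(\gamma,\Pi+\delta_\gamma)\,\nu(d\gamma),
\]
and likewise for sums over tuples of distinct points.

\begin{lemm}\label{le:poisson}
\begin{enumerate}
\item Condition on the agents infected by time $t$, including their entire $A$-paths and $B$-walks. The $A$-paths of the other agents form a Poisson process of intensity $\nu$ restricted to $\{\gamma:\gamma(s)\notin D_s\text{ for all }s\le t\}$.
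\item For a set $\cE$ of paths, the expected number of agents with $A$-path in $\cE$ that ever get infected is $\int_{\cE}\Pr(\gamma(t)\in D_t\text{ for some }t)\,\nu(d\gamma)$.
\end{enumerate}
\end{lemm}
\begin{proof}
The conditioning at time $t$ determines $D_{t+1}$, and the restrictions of a Poisson process to disjoint sets are independent. Point 1 follows by induction. An added agent has no effect on the others until it is infected, so Point 2 is the Mecke formula.
\end{proof}

\begin{lemm}\label{le:walk}
Let $P$ be the transition matrix of the walk with holding probability $p\in(0,1)$ on a connected $n$-node graph of maximum degree $\Delta$. There is $C=C(p)$ such that, for $0\le t\le n^2$ and all $x,y$,
\begin{enumerate}
\item $P^t(x,y)/\deg(y)\le C/\sqrt{t+1}$;
\item $\|P^{t+1}(x,\cdot)-P^t(x,\cdot)\|_1\le C/\sqrt{t+1}$;
\item $P^t(x,y)\le2\sqrt\Delta\exp(-\dist(x,y)^2/(2t))$ if $t\ge1$.
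\end{enumerate}
\end{lemm}
\begin{proof}
Point 1 follows from \cite[Lemma 3.4]{Lyons} and the remarks after it. The left side of Point 2 is at most the $\ell_1$ distance between the laws $\mathrm{Bin}(t+1,1-p)$ and $\mathrm{Bin}(t,1-p)$ of the number of jumps. Point 3 is the Varopoulos--Carne bound \cite{Carne}.
\end{proof}

\section{The General scenario}\label{se:general}
Fix $\lambda>0$, $p_A\in[0,1)$ and $p_B\in(0,1)$. In this section the positive constants $c,C,c_i,\varepsilon,K$ depend on these three parameters only. The degree $d$ is an odd integer, large in terms of these constants. Finally, $h$ is an even integer, large in terms of $d$.

\subsection{The graph}
Set
\[
N=(d-1)^{2h},\qquad T=2^{\lfloor\sqrt h/3\rfloor},\qquad m=5h,\qquad\beta=3/\sqrt d .
\]
Note that $T=N^{o(1)}$, while $T$ exceeds every fixed power of $h$. By Friedman's theorem \cite{Friedman} there is a $d$-regular graph $X$ on $N$ nodes whose simple random walk matrix $Q$ has norm at most $\beta$ on functions of mean zero. The $A$-walk and the $B$-walk on $X$ then have norm at most $\theta=(1+\max\{p_A,p_B\})/2$ on such functions.

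Delete from $X$ an edge $uv$ that lies on a cycle. Join each of $u$ and $v$ to the root of its own complete $(d-1)$-ary tree of depth $h$. To restore regularity at the leaves, use the following gadget: from the complete graph on $d+2$ nodes, remove a two-edge path and a perfect matching of the other $d-1$ nodes. Identify each leaf with the node of degree $d-1$ in a separate copy of the gadget.

The resulting graph $G$ is connected and $d$-regular, and has $n\le N+N^{3/5}$ nodes. Its walks have symmetric transition matrices, so under $\nu$ the paths through any given node at any given time have measure $\lambda$. A node is \emph{deep} if it has depth at least $h/2$ in a tree or belongs to a gadget. Let $W$ be the set of nodes that are not deep. Let $R$ be the simple random walk matrix of $G$, and let $R_X$ and $R_W$ be its restrictions to $X$ and $W$.

\begin{lemm}\label{le:graph}
\begin{enumerate}
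\item An $A$-walk, a $B$-walk or a simple random walk on $G$, started in $X$, stays in $X$ for $T$ steps with probability at least $1/2$. The probability that it stays in $X$ for $t$ steps and ends at a given node is at most $\theta^t+1/N$.
\item $R_X^j(x,y)\ge1/(9N)$ for all $x,y\in X$ and $3m\le j\le T$.
\item $R_W^m(x,y)\le5/N$ for all $x,y\in W$.
\end{enumerate}
\end{lemm}
\begin{proof}
The walk on $G$ agrees with the walk on the expander until the latter crosses $uv$. Since $|Q^j(x,y)-1/N|\le\beta^j$, the expected number of crossings in $T$ jumps is at most $(2/d)\sum_{j<T}(\beta^j+1/N)\le1/2$. Together with the bound $\theta$ on the norm, this gives Point 1.

For $j\ge m$ we have $1/(2N)\le Q^j(x,y)\le2/N$. Hence, for $j\ge3m$, the paths from $x$ to $y$ in the expander that do not cross $uv$ in their first or last $m$ steps have probability at least $1/(8N)$. Those that visit $u$ or $v$ at a time in $[m,j-m]$ have probability at most $8T/N^2$. Point 2 follows.

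For Point 3, let $\phi=\one_X/\sqrt N$. A forest of maximum degree $d$ has adjacency norm at most $2\sqrt d$. So $R_W$ differs from the projection onto $\phi$ by an operator of norm at most $2\beta$. Its top eigenvalue therefore lies in $[1-2\beta,1]$, and the others lie in $[-2\beta,2\beta]$. Write the top unit eigenvector as $a\phi+g$ with $g\perp\phi$. Projecting the eigenvalue equation onto $\phi^\perp$ gives
\[
(1-4\beta)\|g\|_2\le\|R_W\phi-\phi\|_2=\frac{2}{d\sqrt N}.
\]
The entries of this eigenvector are thus at most $2/\sqrt N$ in absolute value, and $R_W^m(x,y)\le4/N+(2\beta)^m\le5/N$.
\end{proof}

\subsection{Short lifetimes}
We cannot appeal to monotonicity in $\tau$, so every lifetime must be ruled out. We begin with the short ones.

\begin{lemm}\label{le:short}
There is $\varepsilon>0$ such that, for every origin and every $\tau\le\varepsilon\log N$, some agent is never infected with probability at least $1-1/N$.
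\end{lemm}
\begin{proof}
Except with probability $e^{-cN}$ there are at most $2\lambda N$ agents. In that case $\sum_t|D_t|\le2\lambda N(\tau+1)$, and this also bounds the last time $t^*$ with $D_t\ne\emptyset$.

For $t\ge1$, the set $D_t$ results from one independent step of each of the agents infected during $[t-\tau,t-1]$. Suppose there are at most $2\lambda N$ of them. Before the step, at least $N/2$ nodes of $X$ hold at most $8\lambda$ of these agents and have at most $8\lambda d$ of them on their neighbors. Each such node is outside $D_t$ with probability at least $((1-p_B)/4)^{8\lambda}$. Put
\[
D_t'=(D_t\cap X)\cup\{u,v\},\qquad\delta_t=|D'_t|/N .
\]
By the bounded differences inequality and a union bound, there is $c_1\in(0,1)$ such that, except with probability $e^{-cN}$,
\begin{equation}\label{eq:delta}
\max_{t\le t^*}\delta_t\le1-c_1,\qquad\sum_{t\le t^*}\delta_t\le6\lambda(\tau+1).
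\end{equation}

Fix sets satisfying \eqref{eq:delta}. We claim that a stationary $A$-walk on the expander avoids $D'_t$ at every time $t\le t^*$ with probability at least $e^{-C(\tau+1)}$.

Choose a constant $\bar\delta\in(0,1/4)$ with $(1-2\sqrt{\bar\delta})^2\ge\theta$ and $\theta(1+\bar\delta)\le1$. Call $t$ \emph{crowded} if $\delta_t>\bar\delta$. There are at most $C(\tau+1)$ crowded times. At a cost $e^{-C(\tau+1)}$, force the walk to jump in every step that starts or ends at a crowded time. The forced steps then have transition matrix $Q$.

Let $g_t$ be the density at time $t$ of the walk that has avoided $D'_0,\dots,D'_{t-1}$. Densities and norms here refer to the uniform probability measure on $X$. Let $a_t$ be the mean of $g_t$ and let $r_t=\|g_t-a_t\|_2/a_t$, so $a_0=1$ and $r_0=0$. The function $g_t\one_{X\setminus D'_t}$ is within distance $a_t\sqrt{r_t^2+\delta_t}$ of the constant $a_t$. Therefore
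\[
\frac{a_{t+1}}{a_t}\ge1-\delta_t-r_t\sqrt{\delta_t},\qquad
r_{t+1}\le\theta_t\,\frac{a_t}{a_{t+1}}\sqrt{r_t^2+\delta_t},
\]
where $\theta_t=\beta$ for forced steps and $\theta_t=\theta$ otherwise. As $\beta$ is small in terms of $c_1$, induction gives the following for all $t$:
\[
r_t\le1,\qquad r_t\le c_1/2\text{ if $t$ is crowded},\qquad a_{t+1}\ge c_1a_t/2,\qquad r_{t+1}^2\le\theta(r_t^2+\delta_t).
\]
Hence $\sum_tr_t^2\le C(\tau+1)$. At times that are not crowded, $a_{t+1}/a_t\ge\exp(-3\delta_t-r_t^2)$. Multiplying the ratios proves the claim.

A path that avoids $u$ and $v$ has the same probability in $G$ as in the expander. By Lemma~\ref{le:poisson}, the number of survivors is then conditionally Poisson with mean at least $\lambda Ne^{-C(\tau+1)}$. This is at least $\sqrt N$ if $\varepsilon$ is small.
\end{proof}

\subsection{A lower bound on the susceptibility}
Let $w=\lfloor\varepsilon\log N\rfloor$, and assume from now on that $w\le\tau\le\sqrt T$. A $B$-walk from a uniform node of $X$ leaves $X$ within $w$ steps with probability at most $2w/N$. We choose an origin $o\in X$ for which the same bound holds. The evolution has three phases.
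\begin{description}
\item[Phase I] (\emph{Burning the expander}) After polylogarithmic time, only $N^{1-c}$ agents are healthy.
\item[Phase II] (\emph{Quiet period}) The agents infected in Phase I disappear. From then until time $T$, each node is unlikely to hold an infectious agent.
\item[Phase III] (\emph{Escape}) An agent that moved from a tree to the expander during Phase II is never caught.
\end{description}

Let $\cX$ be the set of paths that stay in $X$ during $[0,T]$. Its complement has measure $\nu(\cX^c)\le\lambda(n-N)+2\lambda T\le N^{2/3}$. As in \cite{PPPU}, we bound meeting probabilities by comparing expected numbers of meetings.

\begin{lemm}\label{le:meet}
\begin{enumerate}
\item Let $\gamma\in\cX$. A $B$-walk started in $X$ at a time $s\le T-w$ meets $\gamma$ in one of its first $w$ steps with probability at least $cw/N$.
\item For any $x_1,\dots,x_w\in X$, we have $\nu\{\gamma\in\cX:\gamma(t)=x_t\text{ for some }1\le t\le w\}\ge cw$.
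\end{enumerate}
\end{lemm}
\begin{proof}
The ratio $w/m$ is large when $d$ is large, so the $B$-walk makes at least $3m$ jumps in $w/2$ steps with probability at least $1/2$. Count the meetings that occur before it leaves $X$. By Lemma~\ref{le:graph}, their expected number is at least $cw/N$. Given that one occurs, their expected number is at most $\sum_{t\le w}(\theta^t+1/N)\le C$. This proves Point 1.

For Point 2, let $Z(\gamma)$ count the times $t$ with $\gamma(t)=x_t$. Applying Lemma~\ref{le:graph} forward and backward from $(x_t,t)$ gives $\int_\cX Z\,d\nu\ge\lambda w/4$. The same lemma gives $\int_\cX Z^2d\nu\le Cw$. The Cauchy--Schwarz inequality concludes.
\end{proof}

The next lemma describes Phase I.

\begin{lemm}\label{le:burn}
There is $c_2\in(0,1/5]$ such that the expected number of agents that are healthy at time $t_1=w\lceil\log_2N+3\rceil$ is at most $N^{1-c_2}$.
\end{lemm}
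\begin{proof}
The \emph{explorers} are the planted agent and the agents with $A$-path in $\cX$ that are infected by time $T-w$. List them in order of infection, starting with the planted agent and breaking other ties at random. Let $\Lambda_j$ be the $\nu$-measure of the paths in $\cX$ that meet one of the first $j$ explorers in one of its first $w$ steps. Then $0\le\Lambda_j-\Lambda_{j-1}\le\lambda w$. Each explorer starts a fresh $B$-walk in $X$. So, given the earlier explorers and the place and time at which the $j$-th one starts, Lemma~\ref{le:meet} shows that
\begin{equation}\label{eq:gain}
\text{the conditional mean of }\Lambda_j-\Lambda_{j-1}\text{ is at least }\frac{cw}{N}\bigl(\nu(\cX)-\Lambda_{j-1}\bigr).
\end{equation}
For $j\le j^*=\lfloor N/(4w)\rfloor$ the last factor is at least $\lambda N/2$. Azuma's inequality gives a constant $c_3$ with
\[
\Pr(\text{the $j$-th explorer exists and }\Lambda_j<c_3wj)\le e^{-cj}\qquad(j\le j^*).
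\]
For $j=1$ and $c_3$ small, this probability is also at most $2w/N$, by Point 2 of Lemma~\ref{le:meet} and the choice of $o$.

Let $\Lambda(t)$ be the measure of the paths $\gamma\in\cX$ with $\gamma(s)\in D_s$ for some $s\le t$. Let $I(t)$ be the number of agents with such an $A$-path. By Lemma~\ref{le:poisson}, $\exp((1-1/e)\Lambda(t)-I(t))$ is a martingale of mean $1$. Hence, for each $x>0$,
\[
\Pr(\Lambda(t)\ge x\text{ and }I(t)\le x/2\text{ for some }t)\le e^{-x/8}.
\]

If there are $j$ explorers by time $t$, then $\Lambda(t+w)\ge\Lambda_j$, because $\tau\ge w$. Outside the two exceptional events above, with $x=c_3wj$, there are then $\lfloor c_3wj/2\rfloor$ explorers by time $t+w$. Apply this along the sequence $j_0=1$, $j_{i+1}=\min\{\lfloor c_3wj_i/2\rfloor,j^*\}$, and once more at $j^*$. As $j_1\ge cw$, the total failure probability is at most $N^{-c}$. Otherwise there are $j'=\lfloor c_3wj^*/2\rfloor\ge cN$ explorers by time $t_1-w$.

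By \eqref{eq:gain}, the expectation of $\nu(\cX)-\Lambda_{j'}$ on the event that explorer $j'$ exists is at most $\lambda N(1-cw/N)^{j'}\le N^{1-c}$. Add $\nu(\cX^c)$ and the contribution $\lambda N\cdot N^{-c}$ of failure, and apply Lemma~\ref{le:poisson}.
\end{proof}

For Phase II, let $e_t(x)$ be the expected number of infectious agents at $x$ at time $t$. Given the past and $D_t$, the numbers of new infections at the nodes of $D_t$ are independent Poisson variables with means at most $\lambda$. By adding fictitious walkers we may therefore embed the infected agents in a simpler system. In it, an independent Poisson$(\lambda)$ number of $B$-walkers is \emph{born} at every node at every time, and all walkers, including the planted one, walk forever.

A \emph{pair} is a walker together with a time at or after its birth. A \emph{lineage} is a sequence of pairs at consecutive times, in which each walker is followed either by itself or by a walker just born at its new position. Every infectious pair ends a lineage of infectious pairs that starts at $o$ at time $0$. We use two properties.

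\emph{Splitting.} Lineages that start from a pair at time $s$ depend only on steps and births after $s$, which are independent of the past. So, if the lineages of some class are cut into consecutive pieces of prescribed types, the expected number of their distinct final pairs is at most the product of the corresponding expectations for the pieces, summed over the possible types.

\emph{Saturation.} The transition matrix is doubly stochastic. So the lineages of duration $i$ from one pair have, in expectation, at most $1+\lambda i$ final pairs at a given node. Likewise $e_t(x)\le CT$ for $t\le T$.

Let $Y_s$ count the final pairs of the lineages of duration $s$ that start from one pair and never move, and let $f_s=\E Y_s$. Given $Y_s=y\ge1$, the variable $Y_{s+1}$ has mean at most $p_By+\lambda$ and vanishes with probability $(1-p_B)^y$. Take $y_0=2\lambda/(1-p_B)$ and $V(y)=y+\lambda(1-p_B)^{-y_0}\one\{y>0\}$. Treating $y\ge y_0$ and $y<y_0$ separately, we get
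\[
\E[V(Y_{s+1})\mid Y_s=y]\le V(y)-(1-p_B)y/2\le(1-c)V(y).
\]
Hence $f_s\le Ce^{-cs}$, and $K=(1+\lambda)\sum_sf_s\ge1$ is a constant independent of $d$. A \emph{move} is a lineage that stays at a node for a while and ends with a jump to a prescribed neighbor. The moves from one pair have at most $K/d$ final pairs in expectation.

\begin{lemm}\label{le:tree}
For every deep node $x$ and every $t\le T$, we have $e_t(x)\le N^{-1/5}$.
\end{lemm}
\begin{proof}
Leaves have height $0$, and the parent of a root is $u$ or $v$. An \emph{$H$-excursion} is a lineage that starts at a node of height $H$, stays in the subtree of that node (gadgets included), and ends with a step to its parent. Let $\xi(H,t)$ be the expected number of final pairs of the $H$-excursions of duration at most $t$ from one pair. Clearly $\xi(H,1)\le K/d$. We claim that, if $2t\le T$ and $j\ge3\log_2T$, then
\begin{equation}\label{eq:double}
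\xi(H,t)\le3K/d\quad\Longrightarrow\quad\xi(H+j,2t)\le3K/d .
\end{equation}

An $(H+j)$-excursion of duration at most $2t$ contains at most one $H$-excursion of duration more than $t$. Let $\alpha_j$ and $\alpha_j'$ be the expected numbers of final pairs of those that contain none and one, respectively. Then $\alpha_0\le3K/d$, and $\alpha'_0\le CT^2$ by saturation. An excursion from an internal node consists of some number $i\ge0$ of \emph{loops} and a final move to the parent, where a loop is a move to a child followed by an excursion from that child. For $d\ge8K^2$, splitting and induction give
\[
\alpha_{j+1}\le\frac Kd\sum_{i\ge0}(K\alpha_j)^i\le\frac{2K}d,\qquad
\alpha'_{j+1}\le\frac Kd\sum_{i\ge1}i(K\alpha_j)^{i-1}K\alpha'_j\le\frac{\alpha'_j}2 .
\]
For $j\ge3\log_2T$ we get $\alpha'_j\le C/T\le K/d$, which proves \eqref{eq:double}. Since $3(\log_2T)^2\le h/3$, applying \eqref{eq:double} $\log_2T$ times yields $\xi(H,T)\le3K/d$ for all $H\ge h/3$.

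Now take a lineage from $o$ that ends at $x$ at time $t$. Cut it at its last entries into the subtrees of the ancestors of $x$ at depths $0,1,\dots,h/2$. The first piece contributes a factor $CT^2$ and the last a factor $CT$, by saturation. Each of the $h/2$ pieces in between consists of loops and one move, and contributes at most $2K/d$. Thus $e_t(x)\le CT^3(2K/d)^{h/2}$. This is at most $N^{-1/5}$ for large $d$, because $d^{h/2}\ge N^{1/4}$.
\end{proof}

\begin{lemm}\label{le:quiet}
For every node $x$ and every $t\in[T/8,T]$, we have $e_t(x)\le N^{-c_2/2}$.
\end{lemm}
\begin{proof}
Cutting a lineage of infectious pairs just before its last jump, if there is one, gives
\[
e_t\le(1+\lambda)\sum_{s<t}f_s\,Re_{t-1-s}+(1+\lambda)f_t .
\]
For $h^2\le t\le T$, the last term and the terms with $s\ge h^2$ add up to at most $CTe^{-ch^2}\le1/N$. Iterate the truncated inequality $m$ times, stopping at deep nodes, where Lemma~\ref{le:tree} applies. For $x\in W$ this gives
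\[
e_t(x)\le K^m\Bigl(N^{-1/5}+\frac mN+\max_{t-mh^2\le s\le t}(R_W^me_s)(x)\Bigr).
\]
All these times $s$ exceed $t_1+\tau$, so the agents infectious at time $s$ were healthy at time $t_1$. By Lemmas~\ref{le:graph} and~\ref{le:burn}, the maximum is at most $5N^{-c_2}$. Neither $K$ nor $c_2$ depends on $d$, so $K^m=K^{5h}\le N^{c_2/3}$ for large $d$. This proves the bound on $W$, and Lemma~\ref{le:tree} covers the deep nodes.
\end{proof}

The analysis of Phase III completes the counterexample.

\begin{theo}\label{th:lower}
For all $\lambda>0$, $p_A\in[0,1)$ and $p_B\in(0,1)$ there are $d$, $b>0$ and a sequence of connected $d$-regular graphs $G$ with origins, of sizes $n\to\infty$, such that
\[
\Pr\Bigl(\sus(G)\le\exp\bigl(b\sqrt{\log n}\bigr)\Bigr)\le n^{-b}.
\]
\end{theo}
\begin{proof}
Fix $\tau\in[w,\sqrt T]$. Let $\cE$ be the set of paths that are deep throughout $[0,T/8]$ and in $X$ throughout $[T/2,T]$.

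We first show that $\nu(\cE)\ge cT/d$. Fix $t\in[T/4,T/2)$. The paths that step from the root adjacent to $u$ to the node $u$ between times $t$ and $t+1$ have measure $\lambda(1-p_A)/d$. The future of such a path stays in $X$ for $T$ steps with probability at least $1/2$. Its past is an independent $A$-walk from the root. The depth of that walk is biased downward, so with probability at least $3/4$ it reaches a leaf within $T/8$ steps without leaving the tree. All leaves are equivalent and the uniform measure is stationary. So from a leaf the walk reaches depth $h/2-1$ within $T$ steps with probability at most $T(d-1)^{-h/2}=o(1)$. Each $t$ thus contributes a subset of $\cE$ of measure at least $c/d$. These subsets are disjoint, since $t+1$ is the time of first entry into $X$.

Next we bound the expected number of infected agents with $A$-path in $\cE$. By Lemma~\ref{le:poisson} it is at most
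\[
\sum_t\int_\cE\Pr(\gamma(t)\in D_t)\,\nu(d\gamma).
\]
The paths that are deep at time $0$ and in $X$ at time $T/2$ pass through a root, so their measure is at most $\lambda T$. By Lemmas~\ref{le:tree} and~\ref{le:quiet}, the terms with $t\le T$ therefore add up to at most $\lambda T(T+1)N^{-c_2/2}$.

Point 1 of Lemma~\ref{le:graph}, applied on $[T/2,T]$, gives $\nu\{\gamma\in\cE:\gamma(T)=y\}\le2\lambda T/N$ for every $y$. By double stochasticity the same bound holds at all later times. By Lemma~\ref{le:burn}, $\sum_{t>T}\E|D_t|\le(\tau+1)N^{1-c_2}$. The terms with $t>T$ thus add up to at most $2\lambda T(\tau+1)N^{-c_2}$.

So, except with probability $e^{-cT/d}+N^{-c_2/3}$, some agent has its $A$-path in $\cE$ and no such agent is ever infected. Lemma~\ref{le:short} handles $\tau\le w$. A union bound over all $\tau\le\sqrt T$ gives $\Pr(\sus(G)\le\sqrt T)\le N^{-c_2/4}$. For fixed $d$ we have $\log T=\Theta(\sqrt{\log n})$, and the theorem follows.
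\end{proof}

\section{The Equal-speed scenario}\label{se:equal}
Let $p_A=p_B=p\in(0,1)$, and let $G$ be any connected $n$-node graph of maximum degree at most $\Delta$, with transition matrix $P$. We allow the initial Poisson means to vary between constants $\lambda_->0$ and $\lambda_+$. This includes means proportional to the degrees. Constants now depend on $p,\Delta,\lambda_\pm$, and $n$ is large. We may assume that each agent follows a single walk, whether or not it is infected.

Let $\mu$ be the stationary measure on walk trajectories that gives mass $\deg(x)$ to $\{\gamma(t)=x\}$. A \emph{$\rho$-cloud} is a Poisson process of trajectories with intensity $\rho\mu$. A space-time point $(x,s)$ \emph{reaches} $(y,t)$ through a family of trajectories if the two are joined by a space-time path each of whose steps is a step of some trajectory in the family. We fix the following parameters, with no attempt to optimize the exponents:
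\begin{gather*}
J=\lceil2\log_2n\rceil,\qquad q=J^{-5},\qquad\rho=J^{-16},\qquad k=J^{37},\qquad\delta=q/k,\\
\ell=J^{400},\qquad L=2J\ell/q,\qquad\rho_1=4J^8(J+2)\rho,\qquad M=\lceil e^{\sqrt{\log n}}\rceil .
\end{gather*}
An event is \emph{negligible} if its probability is at most $n^{O(1)}e^{-J^3}$. \emph{Block $i$} is the time interval $[i\ell,(i+1)\ell)$.

\subsection{Nodes that regenerate their explorers}
The cells of \cite{PPPU} are replaced by the following nodes.

\begin{defi}[hub]
Take a walk from $(y,0)$ and an independent $J\rho$-cloud. Let $U_t$ be the set of nodes $x$ such that $(y,0)$ reaches $(x,t)$ through the walk and the cloud. The node $y$ is a \emph{hub} if, with probability at least $q$, there is $t\in[\ell/2,J\ell]$ with $P^t(y,U_t)\ge\delta$.
\end{defi}

\begin{lemm}\label{le:hubs}
A walk from any node $x$ visits a hub within $L-1$ steps with probability at least $3/4$.
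\end{lemm}
\begin{proof}
We show that it visits one within $J\ell$ steps with probability at least $q$. This suffices, since $(1-q)^{2/q-1}<1/4$.

\emph{A chain of trajectories.} Let $I_i=[i\ell,i\ell+k)$. Define trajectories $\Gamma_0,\dots,\Gamma_J$ on $[0,J\ell]$ as follows. The first is a walk from $x$. Given $\Gamma_i$, choose $\sigma_i$ uniformly in $I_i$, and let $\Gamma_{i+1}$ be a fresh walk run forward and backward from $(\Gamma_i(\sigma_i),\sigma_i)$. This is a Markov chain. Its transition density with respect to $\rho\mu$ is
\[
\kappa_{i,i+1}(\gamma,\gamma')=\frac1{\rho k}\sum_{s\in I_i}\frac{\one\{\gamma(s)=\gamma'(s)\}}{\deg(\gamma(s))}.
\]
Let $\kappa_{a,b}$ be the density of $\Gamma_b$ given $\Gamma_a$, and let $K_{a,b}=\kappa_{a,b}(\Gamma_a,\Gamma_b)$. Call $[a,b]$ \emph{heavy} if
\[
JK_{a,b}>\prod_{i=a}^{b-1}(JK_{i,i+1}),
\]
and \emph{minimal} if it is heavy and no proper subinterval is. A heavy interval has $b-a\ge2$.

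By Lemma~\ref{le:walk}, $\E K_{i,i+1}\le C/(\rho\sqrt k)=CJ^{-5/2}$. So with probability $1-o(1)$ every factor $JK_{i,i+1}$ is at most $1/2$. The total mass of $\rho\mu$ is at most $\Delta n$, so $K_{0,J}\ge1/(4\Delta n)>2^{-J}$ with probability at least $3/4$. Hence $[0,J]$ is heavy with probability at least $1/2$, and some fixed $[a,b]$ is minimal with probability at least $J^{-2}$.

If $[a,b]$ is minimal, every subdivision $a=i_0<\dots<i_r=b$ satisfies $\prod_jK_{i_{j-1},i_j}\le J^{1-r}K_{a,b}$. Summing over all subdivisions,
\begin{equation}\label{eq:sub}
\sum\prod_jK_{i_{j-1},i_j}\le(1+1/J)^{J}K_{a,b}\le eK_{a,b}.
\end{equation}

\emph{A second chain with the same ends.} Condition on $\Gamma_a=\gamma_a$ and $\Gamma_b=\gamma_b$. Let $\eta$ be the conditional probability that $[a,b]$ is minimal, and suppose $\eta>0$. Let $s^*$ be a median of $\sigma_a$ given also minimality. Take independent $\rho$-clouds $\Pi_{a+1},\dots,\Pi_{b-1}$, and let
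\[
\bar Z=\sum_{\gamma_i\in\Pi_i,\ a<i<b}\ \prod_{i=a}^{b-1}\kappa_{i,i+1}(\gamma_i,\gamma_{i+1}).
\]
Define $Z\le\bar Z$ by keeping only the tuples for which $[a,b]$ is minimal, and only the terms $s\ge s^*$ of $\kappa_{a,a+1}$. Then $\E Z\ge\eta K_{a,b}/2$.

If a fixed tuple is added to the clouds, the mean of $\bar Z$ becomes the left side of \eqref{eq:sub} for that tuple, the subdivision recording which added trajectories are used. The Mecke formula therefore gives $\E Z^2\le\E(Z\bar Z)\le eK_{a,b}\E Z$. Hence $\Pr(Z>0)\ge\eta/(2e)$. Independently of the clouds, $\sigma_a\le s^*$ with probability at least $\eta/2$.

Let $y=\Gamma_a(\sigma_a)$, and let $\alpha$ be the part of $\Gamma_a$ from time $\sigma_a$ on. Let $\mathcal A$ be the event that $(y,\sigma_a)$ reaches $(\Gamma_b(t),t)$ for some $t\in I_{b-1}$, through $\alpha$ and a $J\rho$-cloud containing the $\Pi_i$. It occurs if $Z>0$ and $\sigma_a\le s^*$. Removing the conditioning,
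\[
\Pr(\mathcal A)\ge\frac{\E\eta^2}{4e}\ge\frac{J^{-4}}{4e}\ge4q .
\]

\emph{Conclusion.} Condition instead on all the $\sigma_i$ and on $y$. Then $\alpha$ is a fresh walk from $y$, independent of $\Gamma_b$. For $t\in I_{b-1}$, put $t'=t-\sigma_a\in[\ell/2,J\ell]$. The node $\Gamma_b(t)$ has law $P^{t''}(y,\cdot)$ for some $t''\in[t',t'+2k]$. Suppose that the event in the definition of a hub fails for $\alpha$ and the cloud. Then, by Lemma~\ref{le:walk}, $\mathcal A$ has conditional probability at most $k(\delta+Ck/\sqrt\ell)\le2q$. So that event has probability at least $2q$, and $y$ is a hub with probability at least $q$. Given the $\sigma_i$, the law of $y$ is $P^{\sigma_a}(x,\cdot)$, and $\sigma_a\le J\ell$.
\end{proof}

Let $A$ be a nonempty set of times in block $i$. A cloud \emph{renews} $(y,A)$ if, for some $i'$ with $i<i'<i+3J$, there are at least $k$ times $t$ in block $i'$ such that $(y,t)$ is reached from $\{y\}\times A$ through the cloud.

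\begin{lemm}\label{le:renew}
If $y$ is a hub, a $\rho_1$-cloud on $[i\ell,i\ell+3L]$ renews $(y,A)$ with probability at least $J^{-22}$. If $|A|\ge k$, it does so with probability at least $1-e^{-J^3}$.
\end{lemm}
\begin{proof}
For a set $U$ of nodes, a time $t$ and a set $I\subseteq[0,n^2]$ of integers,
\begin{equation}\label{eq:visit}
\mu\{\gamma(t)\in U\text{ and }\gamma(t+j)=y\text{ for some }j\in I\}\ge c\sqrt{|I|}\,\min_{j\in I}P^j(y,U).
\end{equation}
Indeed, the number of such visits has integral $\deg(y)\sum_{j\in I}P^j(y,U)$ by reversibility. Given the first visit, its mean is at most $C\sqrt{|I|}$ by Lemma~\ref{le:walk}.

Take $i=0$. Split the cloud into $4J^8$ independent groups, each made of a $\rho$-cloud, a $J\rho$-cloud and another $\rho$-cloud. Consider one group. By \eqref{eq:visit}, a trajectory of the first cloud visits $y$ at a time in $A$ with probability at least $1-\exp(-c\rho\sqrt{|A|})$. From the first such time $s$ it is a fresh walk. With probability at least $q$, this walk and the second cloud reach a set $U\times\{s+t\}$ with $t\in[\ell/2,J\ell]$ and $P^t(y,U)\ge\delta$.

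By Lemma~\ref{le:walk}, $P^j(y,U)\ge\delta/2$ for $t\le j<t+4kJ^{118}$. Cut this range into $4k$ intervals of length $J^{118}$. By \eqref{eq:visit}, for each interval, the third cloud has with probability at least $3/4$ a trajectory from $U\times\{s+t\}$ to $(y,s+t+j)$ with $j$ in that interval. So with probability at least $1/2$ this happens for at least $2k$ intervals. The resulting times lie in $[\ell,3J\ell)$ and in at most two blocks.

A group thus succeeds with probability at least $(q/2)(1-\exp(-c\rho\sqrt{|A|}))$. This is always at least $J^{-22}$, and it is at least $q/4$ when $|A|\ge k$. The independence of the groups gives the second claim.
\end{proof}

\begin{lemm}\label{le:fresh}
A $(\lambda_-/\Delta)$-cloud can be coupled with independent $\rho_1$-clouds $\omega_i^1,\omega_i^2,\omega_i^3$ on $[i\ell,i\ell+3L]$, for $0\le i\le n^2$, so that outside a negligible event all their trajectories are pieces of its trajectories.
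\end{lemm}
\begin{proof}
We use the soft local time coupling (\cite[Section 4]{PT}, \cite[Appendix A]{HHSST}), which states the following. Let $Y_1,\dots,Y_r$ be independent random nodes with $\Pr(Y_j=y)=g_j(y)\deg(y)$. They can be constructed together with independent standard exponential variables $\xi_j$ and a Poisson process of points $(y,z)$, $z\ge0$, of intensity $\deg(y)\,dz$. In this construction the $Y_j$ are exactly the first coordinates of the points with $z\le F(y):=\sum_j\xi_jg_j(y)$.

Extend the given cloud to negative times. Since $J^6\rho_1=o(1)$, it contains $3(3L/\ell+1)$ independent $2\rho_1$-clouds. Assign one to each superscript and each residue of $i$ modulo $3L/\ell+1$. The intervals served by one such cloud are separated by gaps of length $\ell$.

Proceed gap by gap, conditioning on everything up to the start of the gap. Apply the coupling to the positions at its end, with $g_j(y)=P^\ell(x_j,y)/\deg(y)\le C/\sqrt\ell$, where the $x_j$ are the positions at its start. Attach an independent walk of $3L$ steps to each Poisson point, to be followed by the corresponding agent if there is one. The points with $z\le\rho_1$ give a $\rho_1$-cloud independent of the past. It consists of actual agents if $\min_yF(y)\ge\rho_1$.

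Choose $\vartheta=c\sqrt\ell$ so that $\vartheta g_j\le1/2$. The $x_j$ form a Poisson process of intensity $2\rho_1\deg(\cdot)$, so reversibility gives $\E e^{-\vartheta F(y)}\le e^{-4\rho_1\vartheta/3}$. Thus $\Pr(F(y)<\rho_1)\le e^{-\rho_1\vartheta/3}\le e^{-J^3}$, and a union bound finishes the proof.
\end{proof}

\subsection{An upper bound on the susceptibility}\label{se:upper}
We work with the independent clouds of Lemma~\ref{le:fresh}, up to time $n^2$. A point $(y,s)$, with $y$ a hub and $s$ in block $i$, is a \emph{spark} if $\omega_i^1$ renews $(y,\{s\})$. In that case take the first block $i'$ that witnesses the renewal, and the set $A'$ of times reached in it. Use $\omega^2_{i'}$ to renew $(y,A')$, and continue in the same way with the clouds $\omega^2$. The times obtained, together with $s$, form the \emph{trail} of the spark.

Each renewal uses a new cloud. By Lemma~\ref{le:renew}, outside a negligible event the trail of every spark $(y,s)$ is \emph{regular}, meaning that it meets every set of $L$ consecutive times in $[s,n^2]$.

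Fix a point $(x_0,s_0)$ and an independent walk $\alpha$ from it. A hub $y$ is \emph{conquered by time $t$} if $(x_0,s_0)$ reaches a spark $(y,s)$ with $s\le t$, through $\alpha$ and the clouds. Let $H_z(A)$ be the probability that a walk from $z$ visits $A$ within $L$ steps. Two sets $A,B$ of hubs are \emph{linked} if $\min\{H_z(A),H_z(B)\}\ge1/M$ for some node $z$.

\begin{lemm}\label{le:link}
Let $A$ and $B$ be linked, and let $t+M^3\le n^2$. Outside a negligible event, if all hubs of $A$ are conquered by time $t$, then some hub of $B$ is conquered by time $t+M^3$.
\end{lemm}
\begin{proof}
Condition on $\alpha$, on all clouds $\omega^2$, and on all clouds of index at most $t/\ell$. This determines the sparks reached by time $t$ and their trails. Suppose that each $a\in A$ has such a spark with a regular trail.

Take $i$ with $t<i\ell\le t+M^3-3L$. For each $a\in A$, mark a point $(a,s_a)$ with $s_a\in[i\ell,i\ell+L)$ in the trail. By reversibility,
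\[
\sum_{a\in A}\deg(a)H_a(\{z\})\ge\frac{\deg(z)}{L+1}\sum_{j\le L}P^j(z,A)\ge\frac1{(L+1)M}.
\]
A trajectory passes through at most $L$ marked points. So the trajectories that pass through one and then visit $z$ by time $i\ell+2L$ have $\mu$-measure at least $1/(2L^2M)$. By the strong Markov property, a fraction at least $1/M$ of them visit $B$ within $L$ further steps.

Hence $\omega_i^3$ contains such a trajectory with probability at least $c\rho_1/(LM)^2$. Its point of arrival in $B$ is a spark with conditional probability at least $J^{-22}$. Values of $i$ spaced $4L/\ell$ apart use disjoint families of clouds. This gives at least $M^3/(5L)$ independent attempts, each succeeding with probability at least $M^{-2}J^{-O(1)}$. The event that all of them fail is negligible.
\end{proof}

For a hub $y$ and a node $z$, define deterministic sets of hubs by
\begin{gather*}
B_0(y)=\{y\},\qquad B_{r+1}(y)=\{y':B_r(y)\text{ and }B_r(y')\text{ are linked}\},\\
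F_r(z)=\{y:H_z(B_r(y))\ge1/M\}.
\end{gather*}
These sets increase with $r$, and the relation $y'\in B_r(y)$ is symmetric. Moreover,
\begin{equation}\label{eq:F}
y\in F_r(z)\quad\Longrightarrow\quad F_r(z)\subseteq B_{r+1}(y).
\end{equation}

\begin{lemm}\label{le:levels}
Let $r^*=\lceil4\sqrt{\log n}\rceil$. A walk from any node $x$ visits $F_{r^*}(x)$ within $L-1$ steps with probability at least $1/2$.
\end{lemm}
\begin{proof}
Let $(X_j)$ be the walk, and let $Y=X_\zeta$ be the first hub it visits. If $\zeta\ge L$, give $Y$ a dummy value instead. Let $\pi_j$ be the law of $Y$ given $X_0,\dots,X_j$. Each possible step has probability at least $c$, so $\pi_j\ge c\pi_{j+1}$. For $i\le\zeta$ and a set $F$ of hubs, $\pi_i(F)\le H_{X_i}(F)$.

Let $i<j$ and $F=F_r(X_j)$. Given $X_0,\dots,X_j$, the mean of $\one\{Y\in F\}\pi_i(Y)/\pi_j(Y)$ is at most $\pi_i(F)$. By Markov's inequality, the implication
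\begin{equation}\label{eq:ratio}
Y\in F_r(X_j)\quad\Longrightarrow\quad\pi_i(F_r(X_j))\ge M^{-1/2}\,\pi_i(Y)/\pi_j(Y)
\end{equation}
fails with probability at most $M^{-1/2}$. Note that $L^2r^*M^{-1/2}=o(1)$. By Lemma~\ref{le:hubs}, with probability at least $1/2$ we have $\zeta<L$, $\pi_0(Y)\ge1/(8n)$, and \eqref{eq:ratio} for all $i<j<L$ and $r\le r^*$. Assume all this.

Put $j_0=\zeta$, so that $Y\in F_0(X_{j_0})$ and $\pi_{j_0}(Y)=1$. While $j_r>0$, let $j_{r+1}$ be the least $i$ with $\pi_i(Y)\ge M^{-1/2}\pi_{j_r}(Y)$. It is smaller than $j_r$. By \eqref{eq:F} and \eqref{eq:ratio}, $Y\in F_r(X_{j_r})$ implies $Y\in F_{r+1}(X_{j_{r+1}})$.

If $j_{r+1}>0$, then by minimality both $\pi_0(Y)$ and $c\pi_{j_{r+1}}(Y)$ are less than $M^{-1/2}\pi_{j_r}(Y)$. Hence $j_r>0$ implies $\pi_0(Y)\le M^{-r/3}$. As $M^{-r^*/3}<1/(8n)$, we have $j_r=0$ for some $r\le r^*$. Thus $Y\in F_{r^*}(x)$.
\end{proof}

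\begin{lemm}\label{le:catch}
Let $t\le n^2$ and $t-s_0\ge M^8(1+\dist(x_0,x_1))$. Let $\alpha'$ be an independent walk run backward from $(x_1,t)$. Outside a negligible event, $(x_0,s_0)$ reaches $(x_1,t)$ through $\alpha$, $\alpha'$ and the clouds.
\end{lemm}
\begin{proof}
We may assume that all trails are regular, and that Lemma~\ref{le:link} holds at all times for all linked pairs $B_r(y),B_r(y')$ with $r\le r^*+1$.

\emph{From hub to hub.} Let $T_0=0$ and $T_{r+1}=2T_r+M^3$. If $y$ is conquered by time $s$, then all of $B_r(y)$ is conquered by time $s+T_r$. For the inductive step, let $y'\in B_{r+1}(y)$. Some $y''\in B_r(y')$ is conquered by time $s+T_r+M^3$, and $y'\in B_r(y'')$ by symmetry.

If $x$ and $x'$ are neighbors, Lemma~\ref{le:levels} shows that $F_{r^*}(x)$ and $F_{r^*}(x')$ are linked through $z=x$. By \eqref{eq:F}, $F_{r^*}(x')\subseteq B_{r^*+2}(y)$ for each $y\in F_{r^*}(x)$. Also $y\in F_{r^*}(y)$ for every hub $y$, and $T_{r^*+2}\le M^6$. So conquest passes from a hub $y$ to any hub $y'$ within time $M^6\dist(y,y')$.

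\emph{The first hub.} Divide the first $M$ steps of $\alpha$ into periods of length $2L$. By Lemmas~\ref{le:hubs} and~\ref{le:renew}, in each period the first hub visit occurs in the first half and is a spark with conditional probability at least $J^{-22}/2$. Different periods examine different clouds $\omega^1$. So, outside a negligible event, a hub within distance $M$ of $x_0$ is conquered by time $s_0+M$. Every hub within distance $M$ of $x_1$ is then conquered by time
\[
s_0+M+M^6(2M+\dist(x_0,x_1))\le t-M .
\]

\emph{The target.} Condition on $\alpha$ and the clouds. Mark the points of $[t-M,t]$ on the trails of these hubs. Mark also all points at the other hubs, which $\alpha'$ cannot visit during $[t-M,t]$. Every hub now has a mark in each $L$ consecutive times of this interval.

Consider $2L^5$ steps of $\alpha'$ from any node $z$. By Lemma~\ref{le:hubs}, for some $j\in[L^5,L^5+L)$ the measure $P^j(z,\cdot)$ gives the hubs mass at least $1/(2L)$. By Lemma~\ref{le:walk}, the expected number of marks met in the $L$ steps starting from step $j$ is at least
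\[
\sum_{y\text{ hub}}\ \min_{j\le i<j+L}P^i(z,y)\ge\frac1{2L}-\frac{CL}{L^{5/2}}\ge\frac1{4L}.
\]
So a mark is met with probability at least $1/(4L^2)$. There are $\lfloor M/(2L^5)\rfloor$ such attempts, and the event that all of them fail is negligible.
\end{proof}

It follows that the infection outruns each of its carriers, so that old carriers are not needed.

\begin{theo}\label{th:upper}
Fix $p_A=p_B\in(0,1)$, $\Delta$ and $0<\lambda_-\le\lambda_+$. For $n$ large, every connected $n$-node graph $G$ of maximum degree at most $\Delta$, with any origin, satisfies
\[
\Pr\Bigl(\sus(G)\le\exp\bigl(18\sqrt{\log n}\bigr)\Bigr)\ge1-\frac1n .
\]
\end{theo}
\begin{proof}
The trajectories of the non-planted agents form a Poisson process of intensity between $(\lambda_-/\Delta)\mu$ and $\lambda_+\mu$. With probability at least $1-1/n$, the following hold for all $0\le s<t\le n^2$ and all distinct agents $a,a'$ with $a'$ not planted:
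\begin{enumerate}
\item if $t-s\ge M^8(1+\dist(a(s),a'(t)))$, then $(a(s),s)$ reaches $(a'(t),t)$;
\item $\dist(a(s),a(t))\le C\sqrt{(t-s)\log n}$.
\end{enumerate}
For the first, the Mecke formula lets us treat $a$ and $a'$ as independent walks added to the system. We then apply Lemmas~\ref{le:fresh} and~\ref{le:catch}, and sum over $s$, $t$ and the two positions. The second follows from Lemma~\ref{le:walk} and a union bound.

Consider the process with infinite lifetime. By the first property, everybody is infected by time $n^2$. Suppose that $a$ is infected at time $s$ and meets a non-planted agent $a'$ at a time $t\le n^2$ with $t-s\ge M^{17}$. By the second property,
\[
M^8\bigl(1+\dist(a(s),a'(t-1))\bigr)\le M^8\bigl(2+C\sqrt{(t-s)\log n}\bigr)\le t-1-s .
\]
So $a'$ was already infected at time $t-1$. Thus no agent infects another one $M^{17}$ or more steps after its own infection.

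By induction on time, the process with any lifetime $\tau\ge M^{17}$ has the same infection times as the process with infinite lifetime. Hence $\sus(G)\le M^{17}\le\exp(18\sqrt{\log n})$.
\end{proof}

\end{document}
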